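\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\tE}{\widetilde E}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Modified scattering at the optimal regularity]{Modified scattering for the cubic Schr\"odinger equation on product spaces at the optimal regularity}
\author{Claude}
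\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small solutions of the cubic nonlinear Schr\"odinger equation on $\R\times\T^d$, where $1\le d\le4$ and $\T^d$ is any rectangular torus. The data satisfy $\la x\ra^\beta u_0\in L^2$ and $u_0\in L^2_xH^s_y$, with $s$ above the scaling exponent $\frac{d-1}2$. We prove that $t^{-1/2}$ decay and modified scattering in $L^\infty_xH^1_y$ hold if and only if $\frac1{2\beta}+\frac1s\le1$. In particular, for $xu_0\in L^2$ the exact condition is $s\ge2$. On the square torus we also show that the endpoint result does not extend to $d\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
\Big(i\partial_t+\frac12\partial_x^2+\frac12\Delta_y\Big)u=\lambda|u|^2u,\qquad u(0)=u_0,\qquad\lambda=\pm1,
\end{equation}
for $(x,y)\in\R\times\T^d$. Here $\T^d=\prod_{j=1}^d\R/\ell_j\mathbb Z$, and the periods $\ell_j>0$ are arbitrary. We write $U(t)$ for the linear flow and measure the data in the norm
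\[
\|f\|_{X^{\beta,s}}=\|\la x\ra^\beta f\|_{L^2_{x,y}}+\|f\|_{L^2_xH^s_y},\qquad\beta,s>0 .
\]
Our aim is to determine the pairs $(\beta,s)$ for which small solutions decay at the linear rate and exhibit modified scattering.

On the real line, small localized solutions behave like linear ones up to a logarithmic phase correction \cite{HN,KP,IT}, and a weight of order $\beta>\frac12$ is enough \cite{HN}. On $\R\times\T^d$ the phase correction is replaced by an infinite dimensional dynamics. For the square torus and $d\le4$, this was discovered by Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV}, who identified $L^\infty_xH^1_y$ as the controlling norm. They assume at least $30$ derivatives and ask for the optimal topology. They also point out that small divisors obstruct their argument on irrational tori.

The work closest to ours is that of Liu \cite{Liu}, who treats the square torus with $\beta=1$ and $s>\frac{3d}2$. She describes the asymptotics along the rays $x=vt$ by the equation
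\begin{equation}\label{torus}
i\partial_tW+\frac12\Delta_yW=\frac\lambda t|W|^2W .
\end{equation}
Smoother solutions on irrational tori were studied by Wilson and Yu \cite{WY} and by Camps and Staffilani \cite{CS}. The latter prove modified scattering with bounded Sobolev norms for every $d\ge2$, under a Diophantine condition which excludes rectangular tori.

\begin{theorem}\label{main}
Let $1\le d\le4$, $s>\frac{d-1}2$, and
\begin{equation}\label{range}
\frac1{2\beta}+\frac1s\le1 .
\end{equation}
There are $\ep_0,C>0$, depending on $\beta,s$ and the torus, such that the following holds whenever $\|u_0\|_{X^{\beta,s}}\le\ep\le\ep_0$.

(a) Equation \eqref{nls} has a global solution, unique in the class of Proposition \ref{local}, with $U(-t)u\in C(\R;X^{\beta,s})$. It satisfies
\begin{align}
\|u(t)\|_{L^\infty_xH^1_y}&\le C\ep|t|^{-\frac12},\label{decay}\\
\|U(-t)u(t)\|_{X^{\beta,s}}&\le C\ep(1+|t|)^{C\ep^2}.\label{growth}
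\end{align}

(b) There is $W\in C([1,\infty);L^2_{v,y})$, with $\|W(t)\|_{L^\infty_vH^1_y}\le C\ep$, which solves \eqref{torus} for each $v$ and satisfies
\[
u(t,x,y)=\frac1{\sqrt t}e^{i\frac{x^2}{2t}}W\Big(t,\frac xt,y\Big)+\mathrm{err}(t,x,y),\qquad t\ge1,
\]
where, with $b=\frac12\min(\beta,1)$,
\begin{equation}\label{err}
\|\mathrm{err}(t)\|_{L^2_{x,y}}\le C\ep t^{-b+C\ep^2},\qquad\lim_{t\to\infty}t^{\frac12}\|\mathrm{err}(t)\|_{L^\infty_xH^1_y}=0 .
\end{equation}
Suppose further that $\beta\le1$, $\alpha\ge0$ and $\theta:=1-\frac1{2\beta}-\frac\alpha s>0$. If $\ep$ is also small in terms of $\theta$, then
\begin{equation}\label{erralpha}
\|\mathrm{err}(t)\|_{L^\infty_xH^\alpha_y}\lesssim_\theta\ep t^{-\frac12-b\theta+C\ep^2}.
\end{equation}
\end{theorem}

Time reversal gives the analogue of (b) at $-\infty$. For $\beta=1$ the hypothesis is $s\ge2$, in place of $s>3,\frac92,6$ for $d=2,3,4$ in \cite{Liu}. Taking $\alpha=s/3$ recovers the rates $t^{-1/2+C\ep^2}$ and $t^{-7/12+C\ep^2}$ obtained there. With a stronger weight, every $s>1$ is allowed for $d\le3$, and every $s>\frac32$ for $d=4$.

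Our second result shows that \eqref{range} cannot be weakened. Put $s_*=s(1-\frac1{2\beta})$, so that \eqref{range} reads $s_*\ge1$.

\begin{theorem}\label{sharp}
(a) Let $d\ge1$ and $s_*<1$. There are global solutions $u_n$ of \eqref{nls} with Schwartz data such that, as $n\to\infty$,
\[
\|u_n(0)\|_{X^{\beta,s}}\to0,\qquad\liminf_{t\to\infty}t^{\frac12}\|u_n(t)\|_{L^\infty_xH^1_y}\to\infty .
\]

(b) Let $\T^d=(\R/2\pi\mathbb Z)^d$, $d\ge3$, $\beta>\frac12$ and $s_*<\frac{d-2}2<s$. There are no constants $\ep_0,C$ for which \eqref{growth} holds, throughout the lifespan, for all Schwartz data with $\|u_0\|_{X^{\beta,s}}\le\ep\le\ep_0$.
\end{theorem}

\begin{remark}
On the square torus $\T^4$ with $s>\frac32$ and $\beta>\frac12$, both \eqref{decay} and \eqref{growth} thus fail when \eqref{range} does. For $s>\frac32$ and $s_*=1$, part (b) applies in dimension five. By considering solutions independent of some variables, we see that the endpoint case of Theorem \ref{main} is false for every $d\ge5$. For $d=1$, part (a) shows that the range $\frac32<s<2$ must be removed from the $L^\infty_xH^1_y$ estimate stated in \cite{Liu}.

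We do not decide whether modified scattering holds for $d\ge5$ and very smooth data. We also do not treat $d=4$, $s\le\frac32$, where the local problem is scaling critical or supercritical. This case is compatible with \eqref{range} only if $\beta\ge\frac32$.
\end{remark}

Section \ref{sec2} contains the local theory and the estimates along rays. In Section \ref{sec3} we prove the energy estimate and Theorem \ref{main}(a). Section \ref{sec4} deals with \eqref{torus} and Theorem \ref{main}(b), and Section \ref{sec5} with Theorem \ref{sharp}. The multilinear estimates are proved in Section \ref{sec6}, independently of Sections \ref{sec2}--\ref{sec5}.

As in \cite{IT,Liu}, we study a frequency truncation $\gamma$ of the solution along rays. As in \cite{Liu}, we control $\gamma$ by the energy of \eqref{torus}, and we use torus Strichartz estimates on unit time intervals (see also \cite{HPTV}). The improvement comes from two further steps. The first is a bilinear estimate on dyadic time intervals, in which the $L^\infty_xH^1_y$ norm plays the role of the $L^\infty_{x,y}$ norm. It does not separate resonant from nonresonant interactions, so no small divisors occur.

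The second step is needed when equality holds in \eqref{range}. There is then no spare power of $t$ to absorb the growth in \eqref{growth}, and the usual bootstrap does not close. We show that the part of the solution at $y$-frequency $N$ does not start to grow until a cutoff $\Lambda=t^a$ has passed $N$. A decreasing weight, in the spirit of Alinhac's ghost weight \cite{Al}, turns this into a square summable bound for the frequencies near $\Lambda$. This bound controls the total flux of energy into $\gamma$.

\subsection{Notation}
We write $\|\cdot\|$ for the $L^2$ norm in space. Implicit constants may depend on $\beta,s$ and the torus. For $t>0$ set
\[
w(t,v,y)=t^{\frac12}e^{-i\frac{tv^2}2}u(t,tv,y),\qquad S(t)=e^{-i\partial_v^2/(2t)}e^{it\Delta_y/2}.
\]
Then $S(t)^{-1}w=e^{-i\pi/4}\mathcal F_xU(-t)u$. Hence $\|U(-t)u\|_{X^{\beta,s}}=\|w\|_{H^\beta_vL^2_y}+\|w\|_{L^2_vH^s_y}$, and
\begin{equation}\label{weq}
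\Big(i\partial_t+\frac1{2t^2}\partial_v^2+\frac12\Delta_y\Big)w=\frac\lambda t|w|^2w .
\end{equation}
The variables dual to $(v,y)$ are $(\xi,k)$. We identify symbols with their Fourier multipliers.

\subsubsection{Parameters and projections}
Condition \eqref{range} forces $s>1$. A solution with $d\le2$ is also a solution with $d=3$ which is independent of some variables, and all our constructions preserve this independence. So in proving Theorem \ref{main} we assume $d\in\{3,4\}$. Let
\[
\sigma=\begin{cases}\frac{2\beta}{2\beta-1},&\beta\le1,\\ \min(s,2),&\beta>1,\end{cases}
\qquad\mu=2\sigma-2,\qquad\rho=\la\xi\ra^{1/\mu}+\la k\ra .
\]
Then $\frac{d-1}2<\sigma\le s$ and $2b\le\sigma/\mu\le\beta$. The pair $(\sigma/\mu,\sigma)$ gives equality in \eqref{range}, and its norm is comparable to $\|\rho^\sigma w\|$.

Since $\int(B+|\xi|^{1/\mu})^{-2\sigma}d\xi\sim B^{-2}$, the Cauchy--Schwarz inequality gives
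\begin{equation}\label{trace}
\|g\|_{L^\infty_vH^1_y}\lesssim\|\min(1,\la k\ra/R)\rho^\sigma g\|\qquad\text{if }\operatorname{supp}\widehat g\subset\{\rho\ge R\}.
\end{equation}
With $R=1$ this applies to every $g$.

To a dyadic time $T\ge1$ we attach the frequency $\Lambda=T^a$. Here $a=\frac1{2\mu}$ if $\sigma>\frac32$, and $a=\frac1{2\sigma}$ if $\sigma\le\frac32$. The second case occurs only for $d=3$. In both cases
\begin{equation}\label{param}
a<\tfrac12,\qquad\Lambda^\mu\le T^{\frac12},\qquad T^b\le\Lambda^\sigma\le T .
\end{equation}
The letters $c,c_1,c_2$ denote small positive exponents depending only on $\sigma$. Finitely many occur, and $\delta>0$ is fixed much smaller than all of them. We put
\[
m=\min(1,\la k\ra/\Lambda)^\delta,\qquad\kappa(N,N')=\min(N/N',N'/N).
\]

Fix an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $P_{\le N}=\chi(|k|/N)$ and $Q_{\le M}=\chi(\xi/M)$. For dyadic $N\ge2$ let $P_N=P_{\le N}-P_{\le N/2}$, and let $P_1=P_{\le1}$. Finally, set
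\[
\Pi_{\le R}=P_{\le R}Q_{\le R^\mu}\quad(R\ge1),\qquad\Pi_{\le R}=0\quad(R<1),\qquad\Pi_{>R}=1-\Pi_{\le R},
\]
and define $P_{>N}$ and $Q_{>M}$ likewise. Then
\begin{equation}\label{LP}
\|\rho^\sigma g\|^2\sim\sum_{R\in2^{\mathbb Z}}R^{2\sigma}\|\Pi_{>R}g\|^2 .
\end{equation}
We write $\Pi'$ for the same operators with $\mu$ replaced by $s/\beta$. With the weight $R^{2s}$, they describe the norm of $H^\beta_vL^2_y\cap L^2_vH^s_y$ in the same way.

\subsubsection{Norms}
Let $\mathsf U(t)$ be $U(t)$, $S(t)$ or $e^{it\Delta_y/2}$, according as the space variables are $(x,y)$, $(v,y)$ or $y$. A \emph{free wave} is a function $\mathsf U(t)f$. For a right-continuous $z$ on an interval $I$, with profile $f=\mathsf U^{-1}z$, let
\begin{gather*}
\var(z)^2=\sup_{t_0<\dots<t_n}\sum_j\|f(t_{j+1})-f(t_j)\|^2,\\
\|z\|_V=\sup_I\|z(t)\|+\var(z),\qquad\|z\|_{Y^r}^2=\sum_NN^{2r}\|P_Nz\|_V^2 .
\end{gather*}
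Clearly $\|z\|_V\lesssim\|z\|_{Y^0}$. Let $\Phi g(t)=\mathsf U(t)\int_{t_0}^t\mathsf U(t')^{-1}g(t')\,dt'$, where $t_0\in I$. Dualizing the $\ell^2$ sums by functions with step profiles gives
\begin{equation}\label{dual}
\|\Phi g\|_E\lesssim\sup_{\|z\|_E\le1}\Big|\int_I\la g,z\ra\,dt\Big|,\qquad E=V\text{ or }Y^0 .
\end{equation}
For $I\subset[T,2T]$, our bootstrap norm is
\[
\|w\|_A=\sup_I\|w(t)\|_{L^\infty_vH^1_y}+\|m\rho^\sigma w\|_V .
\]
All these norms are invariant under space translations, so the projections above are uniformly bounded on them.

\subsubsection{Forms}
Let $\cC[w_1,w_2]\nu=(|w_1|^2+|w_2|^2)\nu+w_1w_2\bar\nu$. Then
\[
|w_1|^2w_1-|w_2|^2w_2=\cC[w_1,w_2](w_1-w_2).
\]
Fix a large dyadic constant $K$, so that $\Pi_{>R}$ annihilates both $g=\Pi_{\le R/K}w$ and $|g|^2g$. We obtain
\begin{equation}\label{para}
\Pi_{>R}(|w|^2w)=\Pi_{>R}\,\cC[w,\Pi_{\le R/K}w]\,\Pi_{>R/K}w .
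\end{equation}
The same identity holds for $\Pi'$ and for $P$. Our main multilinear estimate, proved in Section \ref{sec6}, is the following.

\begin{prop}\label{multi}
Let $I\subset[T,2T]$. With arbitrary complex conjugations on the factors,
\[
\Big|\int_I\int_{\R\times\T^d}w_1w_2z_1z_2\,dv\,dy\,\frac{dt}t\Big|\lesssim\|w_1\|_A\|w_2\|_A\|z_1\|_V\|z_2\|_V .
\]
If each $z_j$ has its frequencies in the support of $P_{N_j}$, the right side gains a factor $\kappa(N_1,N_2)^{c_1}$. If in addition $w_1$ has its frequencies in $\{\rho\ge R\}$ with $R\ge\Lambda$, it gains a further factor $(\Lambda/R)^{c_1}$.
\end{prop}

\section{Small Data Solutions}\label{sec2}

\subsection{Local well-posedness}
Write $y=(y_1,y')$ and $\cL^r(J)=L^4(J\times\R_x\times\T_{y_1};H^r_{y'})$. On functions of $(t,x,y)$, the operator $Q_{\le M}$ means $U(t)\chi(x/M)U(-t)$. For $t\ne0$ this is the previous $Q_{\le M}$ after the change of variables. It is an average of Galilean boosts, hence bounded on $L^p_{t,x,y_1}H^r_{y'}$.

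\begin{prop}\label{local}
Let $d\ge3$, $\beta>0$, $s>r>\frac{d-1}2$ and $u_0\in X^{\beta,s}$. There is a unique maximal solution which lies in $\cL^r$ on compact time intervals. It continues as long as $\|u(t)\|_{L^2_xH^s_y}$ stays bounded. If $t_0\in J$, $|J|\le1$ and $\|u\|_{\cL^r(J)}$ is small, then on $J$
\begin{equation}\label{localvar}
\sum_{R,N}R^{2s}\var(P_N\Pi'_{>R}u)^2\lesssim\|u\|_{\cL^r(J)}^4\|U(-t_0)u(t_0)\|_{X^{\beta,s}}^2 .
\end{equation}
In particular $U(-t)u$ is continuous in $X^{\beta,s}$. Small solutions exist for $|t|\le1$ and satisfy $\|U(-t)u(t)-u_0\|_{X^{\beta,s}}\lesssim\|u_0\|_{X^{\beta,s}}^3$ there.
\end{prop}

\begin{proof}
By \eqref{TT}, Lemma \ref{transfer} and \eqref{dual},
\[
\|\Phi g\|_{\cL^0}\lesssim\|\Phi g\|_{Y^0}\lesssim\|g\|_{L^{4/3}_{t,x,y_1}L^2_{y'}} .
\]
These estimates commute with $\la D_{y'}\ra^r$. The $L^8_tL^4_x$ Strichartz estimate on $\R$ and Sobolev embedding in $y_1$ give $\|U(t)f\|_{\cL^r(J)}\lesssim|J|^{1/8}\|f\|_{L^2_xH^{r+1/4}_y}$. Interpolation with \eqref{TT} shows that $\|U(t)f\|_{\cL^r(J)}$ is at most a positive power of $|J|$ times $C\|f\|_{L^2_xH^s_y}$. Since $H^r_{y'}$ is an algebra, the contraction principle in $\cL^r(J)$ gives existence, uniqueness and the continuation criterion.

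Let $x_R=\|\Pi'_{>R}u\|_{\cL^0(J)}$. By \eqref{para} and $H^r_{y'}\subset L^\infty_{y'}$,
\[
\|\Phi\Pi'_{>R}(|u|^2u)\|_{Y^0}\lesssim\|u\|_{\cL^r}^2x_{R/K},\qquad x_R\lesssim\|\Pi'_{>R}u(t_0)\|+\|u\|_{\cL^r}^2x_{R/K}.
\]
Multiply the second inequality by $R^s$ and take the $\ell^2$ norm over $R\le R_1$, which is finite. Absorb the last term and let $R_1\to\infty$. The first inequality then gives \eqref{localvar}, from which the remaining claims follow.
\end{proof}

We fix $r\in(\frac{d-1}2,\sigma)$ and apply this proposition to both $(\beta,s)$ and $(\sigma/\mu,\sigma)$.

\subsection{The asymptotic equation}
Let $T\ge1$ be dyadic and let $I=[T,T']\subset[T,2T]$ lie in the lifespan. Define
\begin{gather*}
e_N(t)^2=\sum_RR^{2\sigma}\|P_N\Pi_{>R}w(t)\|^2,\qquad E_N^2=\sum_RR^{2\sigma}\|P_N\Pi_{>R}w\|_{V(I)}^2,\\
\tE_N^2=\sum_{N'}\kappa(N,N')^{c_1}E_{N'}^2,\qquad\cD_T=\sum_N\kappa(N,\Lambda)^{2\delta}\tE_N^2 .
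\end{gather*}
We have $\|\rho^\sigma P_Nw\|_V\lesssim E_N$ by \eqref{LP}, and $\sum_NE_N^2<\infty$ by \eqref{localvar}.

On $I$ let $\gamma=\gamma_T=\Pi_{\le\Lambda}w$. By \eqref{weq},
\begin{equation}\label{gameq}
\Big(i\partial_t+\frac12\Delta_y\Big)\gamma=\frac\lambda t|\gamma|^2\gamma+\cI,\qquad
\cI=-\frac{\partial_v^2\gamma}{2t^2}+\frac\lambda t\big(\Pi_{\le\Lambda}(|w|^2w)-|\gamma|^2\gamma\big).
\end{equation}
The frequencies of $\cI$ satisfy $|k|\le6\Lambda$ and $|\xi|\le6\Lambda^\mu$. On the range $|\xi|\lesssim\Lambda^\mu\le T^{1/2}$, the operators $e^{\pm i\partial_v^2/(2t)}$ have total variation $O(1)$ over $I$ in operator norm. Therefore
\begin{equation}\label{frozen}
\text{for $|\xi|\lesssim\Lambda^\mu$, replacing $S(t)$ by $e^{it\Delta_y/2}$ gives an equivalent $V$ norm.}
\end{equation}

\begin{lemma}\label{remainder}
If $\|w\|_A\le\eta\le1$, then on $I$
\begin{gather}
\Big|\int_I\la P_N\cI,z\ra\,dt\Big|\lesssim\Lambda^{-\sigma}\tE_N\|z\|_V,\label{R1}\\
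\|\cI(t)\|\lesssim T^{-1}\Lambda^{2-\sigma}\|\rho^\sigma w(t)\|,\qquad\|\cI(t)\|_{L^\infty_vL^{4/3}_y}\lesssim T^{-1}\eta.\label{R2}
\end{gather}
\end{lemma}

\begin{proof}
On the frequency support of $\gamma$, \eqref{param} gives $\xi^2\lesssim T$ and
\[
T^{-1}\xi^2\rho^{-\sigma}\lesssim T^{-1}(1+\Lambda^{2\mu-\sigma})\lesssim\Lambda^{-\sigma}.
\]
With Bernstein's inequality, this proves all three bounds for the linear part of $\cI$.

For the cubic part let $w_0=\Pi_{\le\Lambda/K}w$. Then
\[
\Pi_{\le\Lambda}(|w|^2w)-|\gamma|^2\gamma=\Pi_{\le\Lambda}\cC[w,w_0](w-w_0)-\cC[\gamma,w_0](\gamma-w_0).
\]
Both $\nu=w-w_0$ and $\nu=\gamma-w_0$ have frequencies $\rho\gtrsim\Lambda$. So $\|P_{N'}\nu\|_V\lesssim\Lambda^{-\sigma}E_{N'}$, and Proposition \ref{multi} gives \eqref{R1}. Since $H^1_y\subset L^4_y$, the displayed expression is $O(\eta^3)$ in $L^\infty_vL^{4/3}_y$ and $O(\eta^2\Lambda^{-\sigma}\|\rho^\sigma w\|)$ in $L^2_vL^1_y$. Bernstein's inequality from $L^1_y$ to $L^2_y$ costs at most $\Lambda^2$, which gives \eqref{R2}.
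\end{proof}

\subsection{The energy of $\gamma$ along rays}
Let
\[
H_T(t,v)=\|\gamma_T(t,v)\|_{H^1_y}^2+\frac\lambda t\|\gamma_T(t,v)\|_{L^4_y}^4 .
\]

\begin{lemma}\label{ray}
If $\|w\|_A\le\eta\le1$, then for all $t\in I$ and $v\in\R$,
\[
|H_T(t,v)-H_T(T,v)|\lesssim\cD_T+\eta^4T^{2a-1}.
\]
If $I=[T,2T]$, the same bound holds for $|H_{2T}(2T,v)-H_T(2T,v)|$.
\end{lemma}

\begin{proof}
By \eqref{gameq}, with inner products in $y$,
\[
\partial_tH_T=2\im\la\cI,(1-\Delta_y)\gamma\ra+\frac{4\lambda}t\im\la\cI,|\gamma|^2\gamma\ra-\frac\lambda{t^2}\|\gamma\|_{L^4_y}^4 .
\]
Since $\|\gamma\|_{L^\infty_y}\lesssim\Lambda\eta$, we have $\||\gamma|^2\gamma\|_{L^4_y}\lesssim\Lambda^2\eta^3$. By \eqref{R2}, the last two terms contribute $O(\eta^4\Lambda^2/T)$ after integration in time.

Fix $v_0$ and let $\psi$ be the kernel of $Q_{\le6\Lambda^\mu}$. Then $\psi*\cI=\cI$ and $\|\psi\|\lesssim\Lambda^{\mu/2}=\Lambda^{\sigma-1}$. The integral of the first term over $[T,t]$ at $v=v_0$ equals $2\im\sum_{N\lesssim\Lambda}\int_I\la\cI,z_N\ra_{L^2_{v,y}}dt'$, where
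\[
z_N(t',v,y)=\mathbf 1_{[T,t)}(t')\,\psi(v-v_0)\,(1-\Delta_y)P_N\gamma(t',v_0,y).
\]
Apply \eqref{trace} to the values and the increments of $e^{-it'\Delta_y/2}P_N\gamma$, and use \eqref{frozen}. This gives $\|z_N\|_V\lesssim\Lambda^{\sigma-1}NE_N$. By \eqref{R1}, the integral is bounded by
\[
\sum_{N\lesssim\Lambda}\frac N\Lambda\tE_N^2\lesssim\cD_T .
\]

The jump $\gamma'=\gamma_{2T}(2T)-\gamma_T(2T)$ has frequencies $\rho\sim\Lambda$, so
\begin{equation}\label{jump}
\|P_N\gamma'\|\lesssim\Lambda^{-\sigma}E_N .
\end{equation}
Bernstein's inequality gives $\|P_N\gamma'\|_{L^\infty_vH^1_y}\lesssim(N/\Lambda)E_N$. By \eqref{trace}, $P_N\gamma_T(2T)$ and $P_N\gamma_{2T}(2T)$ are $O(E_N)$ in the same norm. By orthogonality in $y$, the quadratic part of $H$ jumps by $O(\cD_T)$. The quartic part is $O(\eta^4/T)$.
\end{proof}

\section{The Energy Estimate}\label{sec3}

By Lemma \ref{ray}, we need to bound $\sum_T\cD_T$. We do so under a bootstrap assumption.

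\begin{hyp}\label{boot}
The solution exists on $[0,T_*]$, where $T_*\ge1$. For each dyadic $T\le T_*$ it satisfies $\|w\|_A\le\eta:=D\ep$ on $I=[T,\min(2T,T_*)]$. Here $D$ is a large constant and $D^2\ep\ll1$.
\end{hyp}

Until the bootstrap is closed, implicit constants are independent of $D$ and $T_*$.

\begin{prop}\label{energy}
Under Hypothesis \ref{boot}, for all $N$ and all $t\in I$:

(a) $E_N\lesssim e_N(T)+\eta^2\tE_N$;

(b) $|e_N(t)^2-e_N(T)^2|\lesssim\eta^2\min(1,\Lambda/N)^{c_2}\tE_N^2$.
\end{prop}

Fix $R$ and $N$, and put
\[
\mathsf P=P_N\Pi_{>R},\quad w_1=w,\quad w_2=\Pi_{\le R/K}w,\quad\nu=w_1-w_2,\quad\Theta^2=\sum_{N'}\kappa(N,N')^{c_1}\|P_{N'}\nu\|_V^2 .
\]
Then $\mathsf Pw=\mathsf P\nu$ and $\sum_RR^{2\sigma}\Theta^2=K^{2\sigma}\tE_N^2$. From \eqref{dual}, \eqref{para} and Proposition \ref{multi} we get
\[
\|\mathsf Pw\|_V\lesssim\|\mathsf Pw(T)\|+\eta^2\Theta .
\]
Summation in $R$ proves (a). For (b) we use the identity
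\begin{equation}\label{id}
\|\mathsf Pw(t)\|^2-\|\mathsf Pw(T)\|^2=2\lambda\im\int_T^t\big\la\cC[w_1,w_2]\nu,\mathsf P^2\nu\big\ra\frac{dt'}{t'} .
\end{equation}
By Proposition \ref{multi} the right side is $O(\eta^2\Theta^2)$, which is enough if $N\lesssim\Lambda$.

Assume from now on that $N\gg\Lambda$. We must gain a power of $\Lambda/N$. Let
\[
L=\Lambda(N/\Lambda)^{\min(\frac14,\frac1{2\mu})},\qquad w_j^\flat=\Pi_{\le L}w_j .
\]
The frequencies of $w_j^\flat$ satisfy
\begin{equation}\label{flat}
|k|\le2L\ll N,\qquad|\xi|\le2L^\mu\le2(TN)^{\frac12}\ll TN .
\end{equation}

\subsection{The high frequency terms}
Each term of $\cC[w_1,w_2]-\cC[w_1^\flat,w_2^\flat]$ contains a factor $\Pi_{>L}w_j$. By Proposition \ref{multi}, these terms contribute $O((\Lambda/L)^{c_1}\eta^2\Theta^2)$ to \eqref{id}.

In the remaining terms, \eqref{flat} allows us to replace $\nu$ by $\tilde\nu=\sum_{N/4\le N'\le4N}P_{N'}\nu$. Note that $\|\tilde\nu\|_V\lesssim\Theta$.

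\subsection{The commutator term}
The function $G=|w_1^\flat|^2+|w_2^\flat|^2$ is real, so
\[
\im\la G\tilde\nu,\mathsf P^2\tilde\nu\ra=\im\la[\mathsf P,G]\tilde\nu,\mathsf P\tilde\nu\ra .
\]
We have $\mathsf P=P_N$ if $R\le N/8$, and $\mathsf P=P_N-P_NP_{\le R}Q_{\le R^\mu}$ otherwise. In both cases $\mathsf P$ is convolution with a measure $\pi$ on $\R\times\R^d$ such that $\int(N^\mu|h_v|+N|h_y|)\,d|\pi|(h)\lesssim1$. Moreover,
\begin{gather*}
[\mathsf P,G]\tilde\nu=\int\big(G(\cdot-h)-G\big)\,\tilde\nu(\cdot-h)\,d\pi(h),\\
\|w_j^\flat(\cdot-h)-w_j^\flat\|_A\lesssim(L^\mu|h_v|+L|h_y|)\eta .
\end{gather*}
By Proposition \ref{multi}, this term contributes $O\big(((L/N)^\mu+L/N)\eta^2\Theta^2\big)$. Here $L/N\le(\Lambda/N)^{3/4}$.

\subsection{The oscillating term}
It remains to bound the integral of $w_1^\flat w_2^\flat\,\overline{\tilde\nu}\,\overline{\mathsf P^2\tilde\nu}$. For four free waves with these frequency supports, the time dependence on the Fourier side is $e^{i\Psi(t)}$, where
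\[
2\Psi'(t)=|k_3|^2+|k_4|^2-|k_1|^2-|k_2|^2+t^{-2}(\xi_3^2+\xi_4^2-\xi_1^2-\xi_2^2).
\]
The function $\Psi'$ is monotone, and $\Psi'\gtrsim N^2$ by \eqref{flat}. Hence on every subinterval $J\subset I$,
\[
\Big|\int_Je^{i\Psi}\frac{dt}t\Big|\lesssim T^{-1}\min(|J|,N^{-2}).
\]
If $g$ has $|k|\le2L$, then by the Cauchy--Schwarz inequality, $d\le4$ and $L\ge\Lambda$,
\begin{equation}\label{wiener}
\|\widehat g\|_{L^1_\xi\ell^1_k}\lesssim\Big(\sum_{|k|\le2L}m^{-2}\la k\ra^{-2}\Big)^{\frac12}\|m\rho^\sigma g\|\lesssim L\|m\rho^\sigma g\| .
\end{equation}

Decompose $m\rho^\sigma w_1^\flat$, $m\rho^\sigma w_2^\flat$, $\tilde\nu$ and $\mathsf P^2\tilde\nu$ by Lemma \ref{transfer}, with indices $j_1,\dots,j_4$. If $j$ is the largest index, the time interval splits into $O(4^j)$ pieces on which all four factors are free waves. Young's inequality and \eqref{wiener} bound the integral by
\[
L^2\eta^2\Theta^2\sum_{j_1,\dots,j_4}2^{-j_1-\dots-j_4}\min\Big(1,\frac{4^j}{TN^2}\Big)\lesssim\frac{L^2}{T^{1/2}N}\eta^2\Theta^2\le\Big(\frac\Lambda N\Big)^{\frac12}\eta^2\Theta^2 .
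\]
The last step uses $\Lambda\le T^{1/2}$. Adding the three contributions and summing in $R$ proves Proposition \ref{energy}(b). \qed

\subsection{Proof of Theorem \ref{main}(a)}
Let $\omega$ be a bounded positive weight with $\omega(N)\lesssim\kappa(N,N')^{-2\delta}\omega(N')$. Since $\delta\ll c_1$, we have $\sum\omega\tE_N^2\lesssim\sum\omega E_N^2<\infty$. We can therefore absorb the last term in Proposition \ref{energy}(a) and get
\begin{equation}\label{weights}
\sum_N\omega(N)\tE_N^2\sim\sum_N\omega(N)e_N(T)^2 .
\end{equation}
This applies to $\omega=1$, to $\omega=\kappa(N,\Lambda)^{2\delta}$, and to
\[
g_T(N)=\frac1{1+(\Lambda/N)^{2\delta}}\sim\min(1,N/\Lambda)^{2\delta}.
\]
The weight $g_T$ has the two properties
\[
g_T(N)-g_{2T}(N)\sim\kappa(N,\Lambda)^{2\delta},\qquad g_{2T}(N)\min(1,\Lambda/N)^{c_2}\lesssim\kappa(N,\Lambda)^{2\delta}.
\]
Let $\cE_T=\sum_Ng_T(N)e_N(T)^2$. If $2T\le T_*$, then Proposition \ref{energy}(b) and \eqref{weights} give
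\[
\cE_{2T}\le\sum_Ng_{2T}(N)e_N(T)^2+C\eta^2\cD_T\le\cE_T-(C^{-1}-C\eta^2)\cD_T .
\]
Also $\cE_1\lesssim\ep^2$ by Proposition \ref{local}, and $\cD_T\lesssim\cE_T$ on the last interval. Consequently
\begin{equation}\label{key}
\sup_{T\le T_*}\cE_T+\sum_{T\le T_*}\cD_T\lesssim\ep^2 .
\end{equation}

By \eqref{trace} and \eqref{weights}, on each $I$ we have
\begin{equation}\label{high}
\sup_I\|w-\gamma_T\|_{L^\infty_vH^1_y}^2\lesssim\|m\rho^\sigma w\|_V^2\lesssim\cE_T\lesssim\ep^2 .
\end{equation}
Since $H_1(1,v)\lesssim\ep^2$, Lemma \ref{ray} and \eqref{key} give $\|\gamma_T\|_{L^\infty_vH^1_y}^2\lesssim\ep^2+\eta^4\lesssim\ep^2$. Thus $\|w\|_A\lesssim\ep$, which improves Hypothesis \ref{boot} if $D$ is large.

The hypothesis holds for $T_*=1$. By \eqref{localvar} and \eqref{trace}, the norm $\|w\|_A$ is continuous in the endpoint of $I$. It does not jump upwards when a new dyadic interval begins, because $m$ decreases with $T$. It also bounds $\|u\|_{L^2_xH^\sigma_y}$ on bounded time intervals. Hence the solution is global and Hypothesis \ref{boot} holds for every $T_*$. This proves \eqref{decay} for $t\ge1$. For $0<t\le1$ it follows from Proposition \ref{local} and \eqref{trace}.

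Finally, \eqref{dual}, \eqref{para} and Proposition \ref{multi} give $\var(\Pi'_{>R}w)\lesssim\ep^2\|\Pi'_{>R/K}w\|_V$ on $[T,2T]$. Summing as in Proposition \ref{local}, we get
\[
\sum_RR^{2s}\|\Pi'_{>R}w(t)\|^2\le(1+C\ep^2)\sum_RR^{2s}\|\Pi'_{>R}w(T)\|^2,\qquad T\le t\le2T .
\]
Iteration gives \eqref{growth}. Negative times follow by time reversal. \qed

\medskip
We record two consequences:
\begin{equation}\label{after}
\sum_N\tE_N^2\lesssim\ep^2T^{C\ep^2},\qquad\lim_{T\to\infty}\cE_T=0 .
\end{equation}
The first follows from \eqref{weights} and \eqref{growth}. For the second, let
\[
h_N=e_N(1)^2+\sum_{T:\,T^a\le N}|e_N(2T)^2-e_N(T)^2| .
\]
By Proposition \ref{energy}(b) and \eqref{key}, $\sum_Nh_N<\infty$. Therefore $\cE_T\lesssim\cD_T+\sum_{N>\Lambda}h_N\to0$.

\section{The Asymptotic Equation on the Torus}\label{sec4}

We first solve \eqref{torus} for fixed $v$. For a constant coefficient, the small data $H^1$ theory is due to \cite{HTT,KV}.

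\begin{prop}\label{Wprop}
Let $t_0\ge1$ and $\|W(t_0)\|_{H^1}\le\eta\ll1$. Then \eqref{torus} has a unique solution $W\in C([1,\infty);H^1)$ with $\|W\|_{Y^1(J)}\lesssim\eta$ on all unit intervals $J$. It satisfies
\begin{equation}\label{Wenergy}
\big|\|W(t)\|_{H^1}^2-\|W(t')\|_{H^1}^2\big|\lesssim\eta^4/\min(t,t').
\end{equation}
Let $\Gamma=(t/t_0+t_0/t)^{C\eta^2}$. For two such solutions and $r\in\{0,\frac12,1\}$,
\begin{equation}\label{Wlip}
\|(W-W')(t)\|_{H^r}\lesssim\Gamma\|(W-W')(t_0)\|_{H^r},\qquad\|W(t)\|_{H^s}\lesssim\Gamma\|W(t_0)\|_{H^s}.
\end{equation}
\end{prop}

\begin{proof}
For $J\subset[T,\infty)$ with $|J|\le1$, and with arbitrary conjugations,
\begin{equation}\label{tri}
\|\Phi(t^{-1}W_1W_2W_3)\|_{Y^r}\lesssim T^{-1}\|W_1\|_{Y^1}\|W_2\|_{Y^1}\|W_3\|_{Y^r}.
\end{equation}
For $r=0$ this follows from \eqref{dual} and Lemma \ref{bitorus}. The Leibniz rule then gives $r=1$. Together these cases give a factor $\min(1,N'/N)$ from $P_{N'}W_3$ to the output at frequency $N$. Schur's test then gives $r=\frac12$.

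The contraction principle yields a solution on a unit interval, in either time direction. Across such an interval, \eqref{tri} shows that the $H^r$ norm of a difference grows by at most a factor $1+C\eta^2/T$. The same holds for $\|W\|_{H^s}$ and $\|W\|_{H^2}$. To see this, use \eqref{para} for $P$ and \eqref{tri} with $r=0$, and sum as in Proposition \ref{local}.

For $H^2$ solutions we have
\[
\frac d{dt}\Big(\|W\|_{H^1}^2+\frac\lambda t\|W\|_{L^4}^4\Big)=-\frac\lambda{t^2}\|W\|_{L^4}^4 ,
\]
and by density the integrated identity holds for $H^1$ solutions. It keeps the $H^1$ norm below $2\eta$ and gives \eqref{Wenergy}. We can therefore iterate over unit intervals, which gives \eqref{Wlip}.
\end{proof}

For dyadic $T$ and each $v$, let $W_T(\cdot,v)$ solve \eqref{torus} with $W_T(T,v)=\gamma_T(T,v)$.

\begin{lemma}\label{compare}
Uniformly in $t\in[T,2T]$, the differences $(\gamma_T-W_T)(t)$ and $(W_{2T}-W_T)(2T)$ are $O(\ep T^{-b+C\ep^2})$ in $L^2_{v,y}$. They are $o(\Lambda^{-1/2})$ in $L^\infty_vH^{1/2}_y$ as $T\to\infty$.
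\end{lemma}

\begin{proof}
Let $p(t)=-i\int_T^te^{i(t-t')\Delta_y/2}\cI(t')\,dt'$. By \eqref{R1} and \eqref{frozen}, $\|P_Np(t)\|\lesssim\Lambda^{-\sigma}\tE_N$. Then \eqref{after}, \eqref{param} and Bernstein's inequality give
\[
\|p(t)\|\lesssim\ep T^{-b+C\ep^2},\qquad\|p(t)\|_{L^\infty_vH^{1/2}_y}\lesssim\Lambda^{-1}\sum_{N\lesssim\Lambda}N^{\frac12}\tE_N\lesssim\Lambda^{-\frac12}\cD_T^{\frac12}.
\]
Since $\cD_T\to0$, the function $p$ obeys the bounds in the lemma. So does the jump $\gamma'$, by \eqref{jump}. So does $\cI(t)$, by \eqref{R2} and $2a-1+C\ep^2<0$.

It remains to estimate $q=\gamma_T-W_T-p$, which for fixed $v$ satisfies
\[
q=-i\lambda\Phi\big(t^{-1}\cC[\gamma_T,W_T](p+q)\big),\qquad q(T)=0 .
\]
By \eqref{R2} and Bernstein's inequality, the right side of \eqref{gameq} is $O(\ep\Lambda^2/T)$ in $H^1_y$. Hence $\|\gamma_T(\cdot,v)\|_{Y^1(J)}\lesssim\ep$ on each $J=[n,n+1]\subset[T,2T]$. Also $\|p\|_{Y^r(J)}\lesssim\int_J(\|p\|_{H^r}+\|\cI\|_{H^r})\,dt$. For $r=0,\frac12$, estimate \eqref{tri} now gives
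\[
\sup_J\|q\|_{H^r}\le\Big(1+\frac{C\ep^2}T\Big)\|q(n)\|_{H^r}+\frac{C\ep^2}T\int_J\big(\|p\|_{H^r}+\|\cI\|_{H^r}\big)dt .
\]
Therefore $\|q(t)\|_{H^r}\lesssim T^{-1}\int_T^{2T}(\|p\|_{H^r}+\|\cI\|_{H^r})\,dt'$. We conclude by taking the $L^2_v$ norm for $r=0$ and the $L^\infty_v$ norm for $r=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $t\in[T,2T]$. By \eqref{Wlip}, for dyadic $T'\ge T$ the norms of $W_{2T'}-W_{T'}$ at time $t$ are at most $C(T'/T)^{C\ep^2}$ times those at time $2T'$. By Lemma \ref{compare}, $W_{T'}$ converges to a limit $W$, and
\begin{equation}\label{limit}
\|(\gamma_T-W)(t)\|\lesssim\ep T^{-b+C\ep^2},\qquad\|(\gamma_T-W)(t)\|_{L^\infty_vH^{1/2}_y}=o(\Lambda^{-\frac12}).
\end{equation}
Weak compactness gives $\|W(t,v)\|_{H^1}\lesssim\ep$. By \eqref{Wlip} with $r=0$, $W(\cdot,v)$ is the solution with data $W(1,v)$. Continuity in $L^2_{v,y}$ follows by dominated convergence. Since $\|w-\gamma_T\|\lesssim\Lambda^{-\sigma}\|\rho^\sigma w\|$, we obtain the first part of \eqref{err}.

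Next, \eqref{Wenergy}, Lemma \ref{ray} and \eqref{key} give, uniformly in $v$,
\[
\|W(t,v)\|_{H^1}^2\le\liminf_{T'\to\infty}\|\gamma_{T'}(T',v)\|_{H^1}^2+O(T^{-1})\le\|\gamma_T(t,v)\|_{H^1}^2+o(1).
\]
Expanding the square, we find
\[
\|W-\gamma_T\|_{H^1_y}^2\le o(1)+2\|W-\gamma_T\|_{H^{1/2}_y}\|\gamma_T\|_{H^{3/2}_y}=o(1),
\]
by \eqref{limit} and $\|\gamma_T\|_{H^{3/2}_y}\lesssim\ep\Lambda^{1/2}$. Together with \eqref{high} and \eqref{after}, this proves the second part of \eqref{err}.

Finally let $\beta\le1$. The $H^\beta_vL^2_y$ norm can then be written in terms of first differences in $v$. So \eqref{Wlip} and \eqref{growth} bound $W_{T'}(t)$ in $H^\beta_vL^2_y\cap L^2_vH^s_y$ by $C\ep(T')^{C\ep^2}$. The Gagliardo--Nirenberg inequality for each Fourier mode and H\"older's inequality in $k$ give
\[
\|g\|_{L^\infty_vH^\alpha_y}\lesssim\|g\|^\theta\|g\|_{H^\beta_vL^2_y}^{1/(2\beta)}\|g\|_{L^2_vH^s_y}^{\alpha/s}.
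\]
Applying this to each term of $w-W=(w-W_T)+\sum_{T'\ge T}(W_{T'}-W_{2T'})$ proves \eqref{erralpha}.
\end{proof}

\section{Optimality}\label{sec5}

In this section we prove Theorem \ref{sharp}.

\begin{proof}[Proof of (a)]
Let $0<\ep\le1$, and let $q$ be the global solution of the one-dimensional equation \eqref{nls} with $q(0)=\ep e^{-x^2}$. Conservation of mass and energy gives $\|q(t)\|\sim\ep$ and $\|\partial_xq(t)\|\lesssim\ep$. Hence $\|xq(t)\|\lesssim\ep(1+t)$. For $t\ge1$, half of the mass thus lies in $|x|\lesssim t$, and so $t^{1/2}\|q(t)\|_{L^\infty}\gtrsim\ep$.

Take a large frequency $k$ and let $M=|k|^{s/\beta}$. The function
\[
u=M^{-1}q(t/M^2,x/M)\,e^{ik\cdot y-it|k|^2/2}
\]
solves \eqref{nls}. It satisfies
\[
\|u(0)\|_{X^{\beta,s}}\lesssim\ep M^{-\frac12}(M^\beta+|k|^s)\sim\ep|k|^{s_*},\qquad t^{\frac12}\|u(t)\|_{L^\infty_xH^1_y}\gtrsim\ep|k|\quad(t\ge M^2).
\]
Choose $\ep=|k|^{-r}$ with $\max(s_*,0)<r<1$, and let $|k|\to\infty$.
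\end{proof}

\begin{proof}[Proof of (b)]
We use the resonant system of \cite{HPTV},
\[
iB'=\lambda\mathcal R(B),\qquad\mathcal R(B)=\frac1{4\pi}\int_0^{4\pi}e^{-it\Delta_y/2}\big(|e^{it\Delta_y/2}B|^2e^{it\Delta_y/2}B\big)\,dt .
\]
It conserves $\|B\|$ and $\mathcal H=\la\mathcal R(B),B\ra$. Let $B(\tau)$, $0\le\tau<\tau_*$, be the maximal smooth solution with $B(0)=N^{-d/2}\sum_{|k|\le N}e^{ik\cdot y}$. We have $|e^{it\Delta_y/2}B(0)|\gtrsim N^{d/2}$ for $|t|\ll N^{-2}$ and $|y|\ll N^{-1}$. Hence $\mathcal H\gtrsim N^{d-2}$.

Since $s>\frac{d-2}2$, estimate \eqref{KV} with $p=4$ and a decomposition into cubes give
\[
\|e^{it\Delta_y/2}f\,e^{it\Delta_y/2}g\|_{L^2([0,4\pi]\times\T^d)}\lesssim\|f\|_{H^s}\|g\| .
\]
With \eqref{para}, this gives $\|\mathcal R(B)\|_{H^n}\lesssim_n\|B\|_{H^s}^2\|B\|_{H^n}$. So $B$ stays smooth as long as $\|B\|_{H^s}$ is bounded.

Let $M=N^{s/\beta}$ and
\[
G(\tau,v)=\chi(v)B(\chi(v)^2\tau),\qquad G_M(\tau,v)=G(\tau,Mv).
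\]
For each $v$, $G_M$ solves the resonant system. Its initial norm in $\widehat X=H^\beta_vL^2_y\cap L^2_vH^s_y$ is comparable to $M^{\beta-1/2}=N^{s_*}$. Let $u$ solve \eqref{nls} with $e^{-i\pi/4}\mathcal F_xu_0=\ep G_M(0)$, and put $F=\ep^{-1}S(t)^{-1}w$. We claim that for fixed $N$, $\tau<\tau_*$ and large $n$,
\begin{equation}\label{average}
F(e^{\tau/\ep^2})\to G_M(\tau)\quad\text{in }H^n_{v,y}\quad\text{as }\ep\to0 .
\end{equation}

Indeed, Proposition \ref{local} gives $F(1)=G_M(0)+O(\ep^2)$. For $t\ge1$,
\[
i\partial_tF=\lambda\ep^2t^{-1}\mathcal N_t(F),\qquad\mathcal N_t(F)=S(t)^{-1}\big(|S(t)F|^2S(t)F\big),
\]
and $\mathcal N_t$ is locally Lipschitz on $H^n_{v,y}$, uniformly in $t$. For $\widetilde G(t)=G_M(\ep^2\log t)$ and $t\le e^{\tau/\ep^2}$ we have
\[
\Big\|\int_1^t\big(\mathcal N_{t'}(\widetilde G)-\mathcal R(\widetilde G)\big)\frac{dt'}{t'}\Big\|_{H^n}=O(1).
\]
To see this, first remove the operators $e^{\pm i\partial_v^2/(2t')}$, which costs $O(\int(t')^{-2}dt')$ because $\widetilde G$ is smooth. What is left is a trilinear form which is periodic in $t'$ with mean zero. Integrate it by parts, using $\partial_t\widetilde G=O(\ep^2/t)$. Gronwall's inequality now gives $F-\widetilde G=O(\ep^2)$. In particular $u$ exists up to time $e^{\tau/\ep^2}$, and \eqref{average} holds.

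Suppose that \eqref{growth} were true. By \eqref{average}, with constants independent of $N$,
\[
\|G_M(\tau)\|_{\widehat X}\lesssim N^{s_*}\exp(CN^{2s_*}\tau),\qquad\tau<\tau_* .
\]
Since $G_M=B$ for $|v|\le1/M$, this bounds $\|B(\tau)\|_{H^s}$ on bounded intervals. So $\tau_*=\infty$. Taking $\tau=N^{-2s_*}$ and rescaling in $v$, we get $\|G(\tau)\|_{H^\beta_vL^2_y}\lesssim1$. As $\beta>\frac12$, this implies $|\la\partial_vG,\chi'G\ra_{L^2_{v,y}}|\lesssim1$. On the other hand $\im\la B',B\ra=-\lambda\mathcal H$, so
\[
|\im\la\partial_vG,\chi'G\ra_{L^2_{v,y}}|=2\tau\mathcal H\int\chi^3(\chi')^2dv\gtrsim N^{d-2-2s_*}.
\]
This is a contradiction for large $N$.
\end{proof}

\section{Additional Estimates}\label{sec6}

We use two results from the literature. Let $|J|\le1$. Takaoka and Tzvetkov \cite{TT} proved that the linear flow on $\R\times\T$ is bounded from $L^2$ to $L^4(J\times\R\times\T)$. Expanding in Fourier series in $y'$ and using Minkowski's inequality, we get
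\begin{equation}\label{TT}
\|U(t)f\|_{L^4(J\times\R\times\T_{y_1};L^2_{y'})}\lesssim\|f\| .
\end{equation}
Killip and Vi\c san \cite[Theorem 1.1]{KV}, building on \cite{BD}, proved that on every rectangular torus
\begin{equation}\label{KV}
\|e^{it\Delta_y/2}f\|_{L^p(J\times\T^d)}\lesssim N^{\frac d2-\frac{d+2}p}\|f\|,\qquad p>\tfrac{2(d+2)}d,
\end{equation}
if $\widehat f$ is supported in a cube of side $N\ge1$. The position of the cube is irrelevant by Galilean invariance.

We also use two classical estimates on $\R$, both of which extend to $L^2_y$-valued waves. One is the $L^4_tL^\infty_x$ Strichartz estimate. The other bounds the $L^2_{t,x}$ norm of the product of two normalized free waves, one of them scalar, by $CM^{-1/2}$ when their frequency supports are at distance $M$.

\subsection{Transference}
The next lemma is due to Koch and Tataru \cite{KT} and to Hadac, Herr and Koch \cite{HHK}. We include the short proof.

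\begin{lemma}\label{transfer}
Every $z\in V$ is a sum $\sum_{j\ge0}z^{(j)}$ with the following properties. Each $z^{(j)}$ is piecewise a free wave with $O(4^j)$ pieces, its frequencies lie among those of $z$, and $\sup_t\|z^{(j)}\|\lesssim2^{-j}\|z\|_V$. Consequently:

(a) $L^4_t$ estimates for free waves extend to $V$.

(b) Let the time measure have mass $O(1)$. Suppose that $\|z_1z_2\|_{L^2_tL^2}\le B$ for normalized free waves with given frequency supports. Suppose also that $B'$ bounds either $\|z_1z_2\|_{L^\infty_tL^2}$ or $\|z_1\|_{L^4_tL^4}\|z_2\|_{L^4_tL^4}$ for all such waves. Then, for functions with these supports,
\[
\|z_1z_2\|_{L^2_tL^2}\lesssim B\log^2(2+B'/B)\|z_1\|_V\|z_2\|_V .
\]
\end{lemma}

\begin{proof}
Let $\|z\|_V=1$. Keep the profile of $z$ frozen until it has moved by $2^{-j}$, then update it and repeat. This gives a step approximation with at most $1+4^j$ steps and error at most $2^{-j}$. The differences of successive approximations are the $z^{(j)}$.

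An $L^4_t$ estimate with constant $1$ for free waves gives the bound $C(4^j2^{-4j})^{1/4}=C2^{-j/2}$ for $z^{(j)}$. This proves (a). In (b), summing over the pieces in the same way gives $\|z_1^{(j)}z_2^{(l)}\|_{L^2_tL^2}\lesssim\min(B,2^{-(j+l)/2}B')$. We then sum in $j$ and $l$.
\end{proof}

\subsection{The bilinear estimate on the torus}
We follow the slab decomposition of Herr, Tataru and Tzvetkov \cite{HTT}.

\begin{lemma}\label{bitorus}
If $d\le4$ and $|J|\le1$, then $\|W_1W_2\|_{L^2(J\times\T^d)}\lesssim\|W_1\|_{Y^1}\|W_2\|_{Y^0}$.
\end{lemma}

\begin{proof}
We may take $d=4$. Consider normalized free waves at dyadic frequencies $L\le N$, and let $h=\max(1,L^2/N)$. By orthogonality we may restrict the high frequency wave to a cube of side $L$ around a point $k_0$ with $|k_0|\sim N$. Cut this cube into slabs of thickness $h$ orthogonal to $k_0$.

The product of the $j$th slab with the low frequency wave has time frequencies $-\frac12|k_0|^2-jh|k_0|+O(hN)$. These products are therefore almost orthogonal after multiplication by a band-limited Schwartz cutoff in time. A slab contains $O(hL^3)$ frequencies. Interpolating the resulting $L^\infty$ bound with \eqref{KV} for $p=\frac72$ gives the $L^4$ constant $L^{1/2}(h/L)^{1/16}$ for a slab. Hence we may take $B\sim L(h/L)^{1/16}$ in Lemma \ref{transfer}.

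By \eqref{KV} or Bernstein's inequality we may take $B'\sim\min((NL)^{1/2},L^2)\le L^2/h$. Thus
\[
\|P_Nz_1\,P_Lz_2\|_{L^2(J\times\T^4)}\lesssim L\Big(\frac LN+\frac1L\Big)^{\frac1{20}}\|P_Nz_1\|_V\|P_Lz_2\|_V .
\]
Now expand $W_1W_2=\sum P_{N_1}W_1\,P_{N_2}W_2$. For $N_1\le N_2/8$, the gain is summable in $N_1$, and different $N_2$ give almost orthogonal terms. For $N_1>N_2/8$, apply Schur's test with the kernel $N_2/N_1$.
\end{proof}

\subsection{The bilinear estimate on dyadic time intervals}
In the rest of this section $w$ is an arbitrary function on $I\subset[T,2T]$. Let
\[
\|g\|_*^2=\int_I\|g(t)\|^2\frac{dt}t,\qquad\|g\|_Z^2=\int_I\|g(t)\|_{L^\infty_vH^1_y}^2\frac{dt}t .
\]
If $w,z$ correspond to functions $u_1,u_2$ of $(t,x,y)$, then $\|wz\|_*=\|u_1u_2\|_{L^2_{t,x,y}}$. In the same variables, the $L^4_tL^\infty_x$ estimate, Lemma \ref{transfer}(a) and H\"older's inequality give
\begin{equation}\label{1d}
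\Big(\int_I\|z(t)\|_{L^\infty_vL^2_y}^2\frac{dt}t\Big)^{\frac12}\lesssim T^{\frac14}\|z\|_V .
\end{equation}

\begin{lemma}\label{bilong}
If $w$ has its frequencies in $\{\rho\ge R\}$, where $R\ge1$, then
\begin{equation}\label{bi}
\|wz\|_*\lesssim\big(\|w\|_Z+(\Lambda+R)^{-c}\|\rho^\sigma w\|_V\big)\|z\|_V .
\end{equation}
If $\la k\ra\gtrsim N$ for $w$ and $\la k\ra\lesssim L$ for $z$, then $\|w\|_Z$ may be replaced by $\frac LN\|w\|_Z$. If $d=3$ and $R\ge\Lambda$, the term $\|w\|_Z$ may be omitted.
\end{lemma}

\begin{proof}
By \eqref{param} we can choose $R_0=\Lambda^{1+c}$ so that $R_0\le T^{1/2-c}$ and $M_0:=R_0^\mu\le T^{2/3}$. Let $J\subset[T,2T]$ have length at most $1$, and let $t_J\in J$ and $\xi_0\in\R$. On $J$, every free wave has the expansion
\begin{equation}\label{taylor}
z(t)=e^{i\vartheta\xi_0^2/T^2}\sum_{n\ge0}\frac{(i\vartheta)^n}{n!}\,e^{i(t-t_J)\Delta_y/2}\Big(\frac{\xi^2-\xi_0^2}{T^2}\Big)^nz(t_J),
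\qquad\vartheta=\frac{T^2}2\Big(\frac1t-\frac1{t_J}\Big).
\end{equation}
Here $|\vartheta|\le1$. For fixed $v$, each term is a bounded function of $t$ times a free wave on $\T^d$.

\emph{Step 1: high frequencies.} We claim that if $d=3$ or $R\ge R_0$, then
\begin{equation}\label{step1}
\|wz\|_*\lesssim R^{-c}\|\rho^\sigma w\|_V\|z\|_V .
\end{equation}
By dyadic summation we may assume that $w$ has $\rho\sim R$. Bernstein's inequality allows $B'=CR^{(\mu+d)/2}$ in Lemma \ref{transfer}. So it is enough to show that the best constant $B$ for free waves on $[T,2T]$ is $O(R^{\sigma-c})$.

Let $z$ be a normalized free wave, with $\xi$ in an interval of length $M\le T$ and $k$ in a cube of side $R$. By Galilean invariance in $v$ we may center the interval at $0$. Use \eqref{taylor} with $\xi_0=0$, \eqref{KV} with $p=4$, and Bernstein's inequality in $v$. This gives $\|z\|_{L^4(J\times\R\times\T^d)}\lesssim R^{(d-2)/4}\|z(t_J)\|_{L^4_vL^2_y}$ for every $t_J\in J$. Average in $t_J$ and sum over unit intervals $J$. By Bernstein's inequality or \eqref{1d},
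\[
\int_T^{2T}\|z\|_{L^4_{v,y}}^4\frac{dt}t\lesssim R^{d-2}\int_T^{2T}\|z\|_{L^\infty_vL^2_y}^2\frac{dt}t\lesssim R^{d-2}\min(M,T^{\frac12}).
\]
(See \cite{Ba} for related global Strichartz estimates.)

Take $M=\min(R^\mu,T)$ and cut both factors into such boxes. The wave $w$ has $O(1+R^\mu/T)$ pieces. For a fixed piece of $w$, the products with the pieces of $z$ are almost orthogonal. Hence
\[
B\lesssim R^{\frac{d-2}2}\min(M^{\frac12},T^{\frac14})(1+R^\mu/T)^{\frac12}.
\]
If $d=3$, this is $O(R^{(1+\mu)/2})=O(R^{\sigma-1/2})$, as required.

If $d=4$, then $\sigma>\frac32$ and $T^{1/4}=\Lambda^{\mu/2}$, so
\[
B\lesssim R^\sigma\big((\Lambda/R)^{\mu/2}+T^{-\frac14}\big).
\]
Since $R\ge R_0$, this suffices when $T\ge R^{\sigma-3/2}$. For smaller $T$ we use \eqref{TT} and Bernstein's inequality in $y'$. In the variables $(x,y)$, they give the $L^4$ constant $R^{3/4}$ on each unit interval for $k$ in a cube of side $R$. Cutting $z$ into cubes, we get $B\lesssim T^{1/2}R^{3/2}\le R^{\sigma-c}$. This proves \eqref{step1}.

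Estimate \eqref{step1} proves the last assertion of the lemma and handles $\Pi_{>R_0}w$. We now replace $w$ by $\Pi_{\le R_0}w$, which vanishes unless $R\lesssim R_0$. Errors of size $T^{-c}\|\rho^\sigma w\|_V\|z\|_V$ are then acceptable. Let $M_1=10T^2/M_0$.

\emph{Step 2: the part $Q_{>M_1}z$.} In the time variable $1/t$, the flow in $v$ is a free Schr\"odinger flow, and $dt/t\le2T|d(1/t)|$. The $\xi$-supports of the two factors are at distance $\gtrsim M_1$. For free waves, apply the bilinear estimate on $\R$ to each Fourier mode $w_k$:
\[
\|w\,Q_{>M_1}z\|_*\lesssim\Big(\frac T{M_1}\Big)^{\frac12}\sum_{|k|\le2R_0}\|w_k\|_{L^2_v}\|z\|
\lesssim\Big(\frac{M_0}T\Big)^{\frac12}(1+R_0^{2-\sigma})\log(2T)\,\|\rho^\sigma w\|\|z\| .
\]
Since $M_0^{1/2}R_0^{2-\sigma}=R_0$, the constant is $O(T^{-c})$. Lemma \ref{transfer}(b) extends this to $V$ with a logarithmic loss in $T$.

\emph{Step 3: the part $Q_{\le M_1}z$.} We call this part $z$ again. As in \eqref{wiener}, $\|g\|_{L^\infty}\lesssim R_0\|\rho^\sigma g\|$ when $|k|\le2R_0$. If $|I|\le1$, this gives the acceptable constant $T^{-1/2}R_0$.

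Otherwise divide $I$ into intervals $J$ with $\frac12\le|J|\le1$. Choose $t_J\in J$ at which $\|w(t)\|_{L^\infty_vH^1_y}^2$ is at most its mean over $J$. On $J$, replace $w$ and $z$ by the free waves $w_J$ and $z_J$ which agree with them at $t_J$. By the definition of $V$,
\[
\sum_J\sup_J\|w-w_J\|_{L^\infty}^2\lesssim R_0^2\|\rho^\sigma w\|_V^2,\qquad\sum_J\sup_J\|z-z_J\|^2\le\|z\|_V^2 .
\]
So the replacement changes $\|wz\|_*$ by $O(T^{-1/2}R_0\|\rho^\sigma w\|_V\|z\|_V)$, which is acceptable. It remains to prove
\begin{equation}\label{unit}
\|w_Jz_J\|_{L^2(J\times\R\times\T^d)}\lesssim\|w(t_J)\|_{L^\infty_vH^1_y}\|z(t_J)\| .
\end{equation}
Indeed, squaring \eqref{unit}, dividing by $T$ and summing in $J$ gives $\|w\|_Z^2\|z\|_V^2$.

By orthogonality we may assume that $z_J$ has $|\xi-\xi_0|\le M_0$, with $|\xi_0|\lesssim M_1$. Then $|\xi^2-\xi_0^2|\lesssim T^2$. Expand $z_J$ by \eqref{taylor} around $\xi_0$, and expand $w_J$ around $0$. The $n$th multipliers have norm at most $C^n$, on $L^2$ and on $L^\infty_vH^1_y$ respectively. Apply Lemma \ref{bitorus} to each pair of terms for fixed $v$, and take the $L^2_v$ norm. This proves \eqref{unit}. Putting the $H^1_y$ norm on $z$ instead of $w$ in Lemma \ref{bitorus} gives the factor $L/N$.
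\end{proof}

\subsection{Proof of Proposition \ref{multi}}
We have $\|w\|_Z\lesssim\|w\|_A$ and $\|\rho^\sigma w\|_V\le\Lambda^\delta\|w\|_A$. Since $\delta\ll c$, Lemma \ref{bilong} gives
\begin{align}
\|wz\|_*&\lesssim\|w\|_A\|z\|_V,\label{B1}\\
\|(P_{>N}w)z\|_*&\lesssim(L/N)^{c}\|w\|_A\|z\|_V&&\text{if $z$ has }\la k\ra\lesssim L,\ 1\le L\le N,\label{B2}\\
\|wz\|_*&\lesssim(\Lambda/R)^{c}\|w\|_A\|z\|_V&&\text{if $w$ has }\rho\ge R\ge\Lambda.\label{B3}
\end{align}
Only \eqref{B3} for $d=4$ needs a further argument. On the frequency support of $w$ we have $\la k\ra/m\le\max(\la k\ra,\Lambda)\le\rho$. So \eqref{1d} gives
\[
\|w\|_Z\lesssim T^{\frac14}R^{1-\sigma}\|m\rho^\sigma w\|_V\le(\Lambda/R)^{\mu/2}\|w\|_A .
\]

The first bound in Proposition \ref{multi} follows from \eqref{B1} and the Cauchy--Schwarz inequality. For the second we may assume $N_1\ge64N_2$. The integral vanishes if both $w_j$ are replaced by $P_{\le N_1/32}w_j$. In the remaining terms, we pair a factor $P_{>N_1/32}w_j$ with $z_2$ and use \eqref{B2}. The other pair is bounded by \eqref{B1}. Finally, \eqref{B3} and \eqref{B1} give the factor $(\Lambda/R)^c$. The geometric mean of the last two bounds gives both gains, with $c_1=c/2$. \qed

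\end{document}
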